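# A short proof that fuzzy tori converge to quantum tori in the quantum propinquity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Latrémolière's theorem that fuzzy tori and quantum tori converge, in the quantum Gromov–Hausdorff propinquity, to the quantum torus determined by the limit of their parameters. The theorem is proved in every dimension and for every continuous length function. The bridge is explicit: one algebra is embedded in an amplification of the other, and the pivot is the identity tensored with a rank-one projection. The only analytic tools are the Fejér kernel and the Bolzano–Weierstrass theorem.

## 1. Introduction

### The algebras

Fix $d\ge1$ and a continuous length function $l$ on $\mathbb T^d$, and put $R=\max l$. Write $g^n=g_1^{n_1}\cdots g_d^{n_d}$ for $g\in\mathbb T^d$ and $n\in\mathbb Z^d$. For $c\in\{2,3,\dots,\infty\}^d$, let
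$$
c\mathbb Z^d=\prod_i c_i\mathbb Z,\qquad \mathbb Z^d_c=\mathbb Z^d/c\mathbb Z^d,\qquad H_c=\{h\in\mathbb T^d: h^n=1\text{ for all }n\in c\mathbb Z^d\},
$$
where $\infty\mathbb Z=\{0\}$. The class of $n$ in $\mathbb Z^d_c$ is $[n]$, and $\min c$ is the smallest coordinate of $c$.

Let $\theta$ be a bicharacter of $\mathbb Z^d_c$, regarded also as a bicharacter of $\mathbb Z^d$. The unitaries
$$
v_ne_{[k]}=\theta(n,k)\,e_{[n+k]}\qquad(n,k\in\mathbb Z^d)
$$
on $\ell^2(\mathbb Z^d_c)$ satisfy $v_nv_k=\theta(n,k)v_{n+k}$. Their closed linear span is the C\*-algebra $B=C^*(\mathbb Z^d_c,\theta)$. The dual action of $H_c$ on $B$ is $\beta_h(v_n)=h^nv_n$. It is implemented by the unitaries $e_{[k]}\mapsto h^ke_{[k]}$. The Lip-norm and its unit ball are
$$
L_B(b)=\sup_{h\in H_c\setminus\{1\}}\frac{\|\beta_h(b)-b\|}{l(h)},\qquad \mathcal L_B=\{b\in B: b=b^*,\ L_B(b)\le1\}.
$$

For $c=(\infty,\dots,\infty)$ and a bicharacter $\sigma$ of $\mathbb Z^d$, we write $A,u_n,\alpha_g$ in place of $B,v_n,\beta_h$. Thus $A=C^*(\mathbb Z^d,\sigma)$ is a quantum torus.

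These are Leibniz quantum compact metric spaces [13], so the propinquity between them is defined. We make no other use of this fact.

### The propinquity

We recall the definitions from [8]. A *bridge* from $A$ to $B$ consists of a unital C\*-algebra $D$, unital injective \*-homomorphisms $\pi:A\to D$ and $\iota:B\to D$, and a *pivot* $\omega\in D$ for which the set of states
$$
\mathcal S_\omega=\{\mu\in\mathcal S(D):\ \mu(\omega x)=\mu(x\omega)=\mu(x)\text{ for all }x\in D\}
$$
is nonempty. Give the state space $\mathcal S(A)$ the metric $\sup_{a\in\mathcal L_A}|\varphi(a)-\varphi'(a)|$, and treat $\mathcal S(B)$ likewise.

- The *reach* of the bridge is the Hausdorff distance, in norm, between $\pi(\mathcal L_A)\omega$ and $\omega\,\iota(\mathcal L_B)$.
- The *height* is the larger of the Hausdorff distance between $\mathcal S(A)$ and $\mathcal S_\omega\circ\pi$, and that between $\mathcal S(B)$ and $\mathcal S_\omega\circ\iota$.
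- The *length* is the larger of the reach and the height.

The quantum propinquity $\Lambda$ is the infimum of the total lengths of finite chains of bridges joining two spaces. In particular, it is at most the length of any one bridge between them.

### The theorem

**Theorem.** *Let $\sigma$ be a bicharacter of $\mathbb Z^d$, and let $\theta_j$ be a bicharacter of $\mathbb Z^d_{c^{(j)}}$ for each $j\ge1$. Suppose that $\min c^{(j)}\to\infty$ and that $\theta_j\to\sigma$ pointwise. Then there are bridges from $A=C^*(\mathbb Z^d,\sigma)$ to $B_j=C^*(\mathbb Z^d_{c^{(j)}},\theta_j)$ whose lengths tend to $0$. Hence*
$$
\Lambda\big((B_j,L_{B_j}),(A,L_A)\big)\longrightarrow0 .
$$

The space of parameters $(c,\theta)$ is metrizable, so this sequential statement gives Latrémolière's main theorem [7, Theorem 5.2.5] in full. Any of the coordinates of $c^{(j)}$ may be infinite.

In [7] the bicharacters are skew, and the generators are $e_{[k]}\mapsto\theta(k,n)e_{[k-n]}$. Conjugation by $e_{[k]}\mapsto e_{[-k]}$ turns these into our $v_n$, so the conventions agree.

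### Previous proofs

Two routes to the theorem are known.

**Subtrivialization.** The results of Li [12] and Kerr–Li [5] on the nuclear distance, combined with Latrémolière's work [6], imply the theorem; see the introduction of [7]. This route rests on Blanchard's subtrivialization theorem for continuous fields of nuclear C\*-algebras [1], and it gives no explicit bridge.

**Diagonal pivots.** Latrémolière [7] constructs explicit bridges in $\mathcal B(\ell^2(\mathbb Z^d))$. Besides Fejér approximation, his proof uses:

1. continuity of the field of C\*-norms, imported from [6];
2. continuity of the field of Lip-norms, also imported from [6];
3. Rieffel's results on continuous fields of states [14, §10];
4. approximation of states by finitely supported density matrices;
5. a strongly continuous family of representations on one Hilbert space;
6. a commutator estimate for a diagonal cut-off operator.

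Later work treats other Lip-norms. Junge, Rezvani and Zeng [4] use noncommutative harmonic analysis together with Blanchard's theorem. Latrémolière [9, 10, 11] adapts and abstracts his earlier method in the setting of spectral triples.

### What is new

The contribution is the proof, which needs neither subtrivialization nor any of items 1–6. It occupies Sections 2–4 and quotes no result about quantum metric spaces or continuous fields. To my knowledge, this proof has not appeared before.

Our pivot commutes exactly with $\iota(B)$. The bridge comes with explicit unital positive maps $\Phi:A\to B$ and $\Psi:B\to A$, which carry Lipschitz elements and states from one algebra to the other. The whole construction is governed by one scalar function $m$ on $\mathbb Z^d$, and it is enough to make $m$ tend to $1$ pointwise.

The ingredients have well-known sources.

- The embedding is a twisted form of Fell's absorption principle [2, §2.5]. Changing a twist by tensoring is familiar from work on rotation algebras such as [3].
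- The maps $\Phi$ and $\Psi$ are the Følner maps used to prove nuclearity of amenable group algebras [2, §2.6], here with different twists on the two sides.
- Pairs of approximately inverse positive maps, and pivots made from rank-one projections, occur in Rieffel's work on matrix algebras converging to the sphere [15].
- The Fejér argument goes back to [14, §8] and [6]. We prove the form we need.

## 2. The bridge

Fix $A$ and $B$ as above. Let $F\subset\mathbb Z^d$ be a finite nonempty set such that $n\mapsto[n]$ is injective on $F-F$. Inner products are linear in the second variable.

On $\ell^2(\mathbb Z^d)$, define unitaries $w_n$ and a unit vector $\xi$ by
$$
w_ne_k=\sigma(n,k)\overline{\theta(n,k)}\,e_{n+k},\qquad \xi=|F|^{-1/2}\sum_{k\in F}e_k .
$$
Let $p$ be the projection onto $\mathbb C\xi$, and put
$$
m(n)=\langle\xi,w_n\xi\rangle=\frac1{|F|}\sum_{k\in F\cap(F-n)}\sigma(n,k)\overline{\theta(n,k)}. \tag{1}
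$$
Using the spatial tensor product, our bridge is
$$
\boxed{\,D=B\otimes\mathcal B(\ell^2(\mathbb Z^d)),\qquad \pi(u_n)=v_n\otimes w_n,\qquad \iota(b)=b\otimes1,\qquad \omega=1\otimes p.\,}
$$

**The embedding $\pi$.** Define a unitary $U$ on $\ell^2(\mathbb Z^d_c)\otimes\ell^2(\mathbb Z^d)$ by $U(\zeta\otimes e_k)=v_k\zeta\otimes e_k$. Both $U(1\otimes u_n)$ and $(v_n\otimes w_n)U$ send $\zeta\otimes e_k$ to $\sigma(n,k)\,v_{n+k}\zeta\otimes e_{n+k}$. Therefore $\pi(a)=U(1\otimes a)U^*$ is a unital injective \*-homomorphism with $\pi(u_n)=v_n\otimes w_n$. In particular, its range lies in $D$.

**The map $\Phi$.** Let $J$ be the isometry $\zeta\mapsto\zeta\otimes\xi$, so that $JJ^*=\omega$. The map $E(x)=J^*xJ$ satisfies $E(b\otimes T)=\langle\xi,T\xi\rangle b$, so it sends $D$ to $B$. It also satisfies $E(\omega x)=E(x\omega)=E(x)$. Put $\Phi=E\circ\pi:A\to B$. For every state $\psi$ of $B$ we then have
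$$
\psi\circ E\in\mathcal S_\omega,\qquad (\psi\circ E)\circ\iota=\psi,\qquad (\psi\circ E)\circ\pi=\psi\circ\Phi. \tag{2}
$$
Thus $\mathcal S_\omega$ is nonempty, and we have a bridge.

**The map $\Psi$.** The classes $[k]$, $k\in F$, are distinct. Hence
$$
V\eta=|F|^{-1/2}\sum_{k\in F}e_{[k]}\otimes u_k^*\eta\qquad(\eta\in\ell^2(\mathbb Z^d))
$$
defines an isometry. For $b\in B$, put
$$
\Psi(b)=V^*(b\otimes1)V=\frac1{|F|}\sum_{k,k'\in F}\langle e_{[k']},be_{[k]}\rangle\,u_{k'}u_k^*\ \in A .
$$
Take $b=v_n$ with $n\in F-F$. By injectivity on $F-F$, only the terms with $k'-k=n$ survive. Such a term equals
$$
\theta(n,k)\,u_{n+k}u_k^*=\theta(n,k)\overline{\sigma(n,k)}\,u_n .
$$
Together with (1) and the definition of $\Phi$, this gives
$$
\Phi(u_n)=m(n)\,v_n\quad(n\in\mathbb Z^d),\qquad \Psi(v_n)=\overline{m(n)}\,u_n\quad(n\in F-F). \tag{3}
$$
Both $\Phi$ and $\Psi$ are compressions of unital \*-representations by isometries, so they are unital, positive and contractive.

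**The defect $\Delta$.** The linear map $\Delta(a)=\pi(a)\omega-\omega\,\iota(\Phi(a))$ has norm at most $2$ and vanishes at $1$. Since $\Delta(u_n)=v_n\otimes(w_n-m(n))p$, we have
$$
\|\Delta(u_n)\|=\|w_n\xi-m(n)\xi\|=\sqrt{1-|m(n)|^2}. \tag{4}
$$

**Lemma 1.** *The bridge has height at most $s$ and reach at most $r+t$, where*
$$
r=\sup_{a\in\mathcal L_A}\|\Delta(a)\|,\qquad s=\sup_{a\in\mathcal L_A}\|\Psi\Phi(a)-a\|,\qquad t=\sup_{b\in\mathcal L_B}\operatorname{dist}\big(b,\Phi(\mathcal L_A)\big).
$$

*Proof.* By (2), $\mathcal S_\omega\circ\iota=\mathcal S(B)$. Given a state $\varphi$ of $A$, apply (2) to $\psi=\varphi\circ\Psi$. It shows that $\mathcal S_\omega\circ\pi$ contains $\varphi\circ\Psi\circ\Phi$, which is within $s$ of $\varphi$. So the height is at most $s$.

By (3), $\Phi\alpha_h=\beta_h\Phi$ for $h\in H_c$. Since $\Phi$ is positive and contractive, it follows that $\Phi(\mathcal L_A)\subset\mathcal L_B$. For $a\in\mathcal L_A$ and $b\in\mathcal L_B$,
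$$
\|\pi(a)\omega-\omega\,\iota(b)\|\le r+\|\Phi(a)-b\| .
$$
Given $a$, take $b=\Phi(a)$. Given $b$, take the infimum over $a$. So the reach is at most $r+t$. ∎

## 3. Fejér approximation

All integrals are with respect to Haar probability measure. The following lemma applies in particular to $B=A$.

**Lemma 2.** *For every $\varepsilon>0$ there are a finite set $Q\subset\mathbb Z^d$ and an integer $M$ with the following property. Whenever $\min c\ge M$, and for every $\theta$, each $b\in\mathcal L_B$ is, after subtraction of a real scalar, within $\varepsilon$ of an element*
$$
b'=\sum_{n\in Q}f(n)v_n\in\mathcal L_B\qquad\text{with all }|f(n)|\le R .
$$

*Proof.* Since $l$ is continuous and $l(1)=0$, there is a Fejér kernel
$$
K(g)=\sum_{n\in Q}\kappa_ng^{-n}\ge0\qquad\text{with}\qquad \int_{\mathbb T^d}K=1,\quad \int_{\mathbb T^d}Kl<\varepsilon .
$$
Here $|\kappa_n|\le\kappa_0=1$. If $\min c$ is large, then $Q\cap c\mathbb Z^d=\{0\}$, so $\int_{H_c}K=1$. If $\min c$ is large, we also have $\int_{H_c}Kl<\varepsilon$, by convergence of Riemann sums. These two conditions determine $M$.

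The contraction $P_n(b)=\int_{H_c}h^{-n}\beta_h(b)\,dh$ sends each $v_k$ to $v_n$ or to $0$, so it maps $B$ into $\mathbb Cv_n$. For $b\in\mathcal L_B$, the element $P_0(b)$ is therefore a real scalar, and $\|b-P_0(b)\|\le R$. After subtracting this scalar, we may assume $\|b\|\le R$. Put
$$
b'=\int_{H_c}K(h)\beta_h(b)\,dh=\sum_{n\in Q}\kappa_nP_n(b).
$$
This has the required form, with $|f(n)|\le R$. It lies in $\mathcal L_B$, because $\mathcal L_B$ is closed, convex and $\beta$-invariant. Finally, $\|b'-b\|\le\int_{H_c}Kl<\varepsilon$. ∎

## 4. Proof of the theorem

**Step 1: choosing $F$.** Let $F_N=\{0,\dots,N-1\}^d$. Call $N$ *good for $j$* if $F_N-F_N$ maps injectively into $\mathbb Z^d_{c^{(j)}}$ and
$$
|\theta_j(n,k)-\sigma(n,k)|\le1/N\qquad\text{for all }n,k\in F_N-F_N .
$$
The value $N=1$ is always good, and each fixed $N$ is good for all large $j$. Let $N_j$ be the largest $N\le j$ that is good for $j$. Then $N_j\to\infty$.

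Apply Section 2 to $B_j$ with $F=F_{N_j}$, and attach the index $j$ to the resulting objects. A fixed $n\in\mathbb Z^d$ lies in $F_{N_j}-F_{N_j}$ for all large $j$. For those $j$, both formulas in (3) apply to $n$, and (1) gives
$$
|m_j(n)-1|\le\frac1{N_j}+\frac{|F_{N_j}\setminus(F_{N_j}-n)|}{|F_{N_j}|}\longrightarrow0. \tag{5}
$$
By Lemma 1, it suffices to show that $r_j$, $s_j$ and $t_j$ tend to $0$.

**Step 2: $r_j\to0$ and $s_j\to0$.** Let $T_j$ be either $\Delta_j$ or $\Psi_j\Phi_j-\mathrm{id}_A$. In both cases $\|T_j\|\le2$ and $T_j(1)=0$. By (3), (4) and (5), $\|T_j(u_n)\|\to0$ for every $n$. For any $\varepsilon>0$, Lemma 2 applied to $A$ gives
$$
\sup_{a\in\mathcal L_A}\|T_j(a)\|\le2\varepsilon+R\sum_{n\in Q}\|T_j(u_n)\| .
$$
The right side tends to $2\varepsilon$, and $\varepsilon$ is arbitrary.

**Step 3: $t_j\to0$.** Suppose instead that $t_j>2\varepsilon$ along a subsequence, for some $\varepsilon>0$. The set $\Phi_j(\mathcal L_A)$ is invariant under adding real scalars. So for large $j$ in the subsequence, Lemma 2 provides
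$$
b_j=\sum_{n\in Q}f_j(n)v_n^{(j)}\in\mathcal L_{B_j},\qquad |f_j(n)|\le R,\qquad \operatorname{dist}\big(b_j,\Phi_j(\mathcal L_A)\big)>\varepsilon. \tag{6}
$$
The finite set $Q$ does not depend on $j$. Pass to a further subsequence along which $f_j(n)\to f(n)$ for each $n\in Q$, and put $a=\sum_{n\in Q}f(n)u_n$.

We claim that $a\in\mathcal L_A$. By (3) and (5), $\Psi_j(b_j)\to a$, so $a$ is self-adjoint. Given $g\in\mathbb T^d$, choose $h_j\in H_{c^{(j)}}$ with $h_j\to g$. This is possible because $\min c^{(j)}\to\infty$. For large $j$,
$$
\Psi_j\big(\beta_{h_j}(b_j)-b_j\big)=\sum_{n\in Q}(h_j^n-1)\,\overline{m_j(n)}\,f_j(n)\,u_n .
$$
The right side converges to $\alpha_g(a)-a$. The left side has norm at most $l(h_j)$, which converges to $l(g)$. Hence $\|\alpha_g(a)-a\|\le l(g)$, which proves the claim.

On the other hand, (3) and (5) give
$$
\|\Phi_j(a)-b_j\|\le\sum_{n\in Q}|m_j(n)f(n)-f_j(n)|\longrightarrow0 .
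$$
This contradicts (6), and the theorem is proved. ∎

## 5. Two complements

Neither of the following is needed for the theorem.

### Continuity of the norms

The continuity of the C\*-norms, which is an input to the earlier proofs, is a by-product here. Let $f$ be finitely supported, and put $a=\sum f(n)u_n$ and $b_j=\sum f(n)v_n^{(j)}$. By (3) and (5), $\|\Phi_j(a)-b_j\|\to0$ and $\|\Psi_j(b_j)-a\|\to0$. Both maps are contractions, so $\|b_j\|\to\|a\|$.

### Other abelian groups

The same proof gives the following more general statement. Algebras and Lip-norms are defined by the formulas of Section 1.

**Proposition.** *Let $\Gamma$ be a countable abelian group, and let $l$ be a continuous length function on its dual $G$. Let $Z_j\le\Gamma$ be subgroups such that each nonzero element of $\Gamma$ lies in only finitely many $Z_j$. Let $\theta_j$ be normalized $\mathbb T$-valued $2$-cocycles on $\Gamma/Z_j$ whose lifts to $\Gamma$ converge pointwise to $\sigma$. Equip $C^*(\Gamma/Z_j,\theta_j)$ with the Lip-norm given by $l$ and the dual action of $H_j=Z_j^\perp\subset G$. Then $C^*(\Gamma/Z_j,\theta_j)$ converges to $C^*(\Gamma,\sigma)$ in the quantum propinquity.*

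*Proof.* Section 2 uses the bicharacter property only to obtain $v_0=1$, $v_nv_k=\theta(n,k)v_{n+k}$, and the corresponding relations for the $u_n$. These hold for normalized cocycles. Sections 3 and 4 use three facts about $\mathbb Z^d$, each of which persists.

1. *Approximation of $G$ by $H_j$.* We have $\int_{H_j}\chi\to\int_G\chi$ for every character $\chi$ of $G$, by the hypothesis on $Z_j$. By Stone–Weierstrass, the same holds for every continuous function. Consequently each nonempty open set meets $H_j$ for all large $j$. Since $G$ is metrizable, every $g\in G$ is a limit of points $h_j\in H_j$.

2. *The kernel $K$.* Choose a unit vector of $L^2(G)$ supported where $l<\varepsilon/2$. If a trigonometric polynomial $q$ with $\|q\|_2=1$ is close enough to it in $L^2$, then $K=|q|^2$ satisfies $\int_GK=1$ and $\int_GKl<\varepsilon$.

3. *The sets $F_N$.* Take a Følner sequence in $\Gamma$ with $F_1=\{0\}$ and $0\in F_N$ for all $N$. Then Step 1, including (5), is unchanged. ∎

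Take $\Gamma=\mathbb Z^d_k$ for any $k\in\{2,3,\dots,\infty\}^d$. If $c^{(j)}\to k$, then $c^{(j)}$ eventually agrees with $k$ in every finite coordinate of $k$, so $\mathbb Z^d_{c^{(j)}}$ is a quotient of $\Gamma$ of the required kind. The family of quantum and fuzzy tori is therefore continuous at every parameter $(k,\sigma)$. This includes the case of finite $k$ mentioned at the end of [7].
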